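\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bdl}{\mathrm{bdl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title{The Mori--Mukai formula via Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tanaka's theorem that
$\Delta_f\equiv -f_*(K_{X/T}^2)$ for conic bundles in any characteristic.
It rests on one quadratic polynomial whose two roots are known.
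Wild conic bundles are covered by the same argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singular fibres of a generically smooth conic bundle $f:X\to T$ lie over
a divisor $\Delta_f$ on $T$. In their work on Fano threefolds, Mori and Mukai
expressed its numerical class in terms of the relative canonical divisor
\cite[Proposition 6.2]{MM83}. Their argument uses a Bertini theorem that fails
in characteristic two \cite[Remark 7.6]{Tan23}. Giving $\Delta_f$ the scheme
structure of \cite{ABBB21}, Tanaka showed that the formula nevertheless holds
in every characteristic \cite[Theorem 1.1]{Tan23}. This note gives a simpler
proof of his result.

\begin{thm}[Theorem \ref{t-main}]\label{t-intro}
If $f:X\to T$ is a generically smooth conic bundle between smooth projective
varieties over an algebraically closed field, and $K_{X/T}:=K_X-f^*K_T$, then
\[
\Delta_f\equiv -f_*(K_{X/T}^2).
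\]
\end{thm}

We prove it in the stronger form \cite[Theorem 5.15]{Tan23}, in which $X$ may
be singular and $f$ need not have a smooth fibre. No result of \cite{Tan23}
is used.

\subsection{Overview of the proof and contents}

Set $E_m:=f_*(\omega_{X/T}^{-m})$. Sections \ref{s-prelim} and \ref{s-disc}
set up the definition of $\Delta_f$. The equations of the fibres form the
invertible sheaf $N:=\ker(\Sym^2E_1\to E_2)$, and $\Delta_f$ is the zero scheme
of a section of $(\det E_1)^{\otimes 2}\otimes N^{\otimes -3}$.

The formula is proved in Section \ref{s-MM}. Restrict to a curve in $T$ and set
$w:=\omega_{X/T}\cdot\omega_{X/T}$. Then $\deg E_m$ is given by a polynomial
in $m$ of the form $\frac{w}{2}m^2+\cdots$. It vanishes at $m=0$, and by
duality also at $m=-1$. Hence $\deg E_1=w$ and $\deg E_2=3w$, so that
\[
\deg N=4w-3w=w,\qquad \deg\Delta_f=2w-3w=-w.
\]

\begin{rem}[Earlier work]
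\leavevmode
\begin{enumerate}
\item
The proof in \cite{Tan23} treats smooth surfaces by contracting $(-1)$-curves.
It reduces to that case through a relative Hilbert scheme of conics, using
its Picard number, the singularities of its discriminant, and Bertini's
theorem.

\item
The shortest earlier proof known to us is that of Bhutani and Das
\cite[Proposition 4.1, Lemma 4.2]{BD26}. It is stated for certain regular
surfaces, but it adapts to the general case. They work on the projective bundle
$\P(E_1)$. Its Picard group, the relative Euler sequence, adjunction and the
injectivity of $f^*$ on Picard groups give the class of $X$. The Chern class
relation on $\P(E_1)$ then gives $K_{X/T}^2$. We share with them the description
of the discriminant as a cubic of determinant weight two. The simplification
is that the polynomial above replaces all of the work on $\P(E_1)$, since it
gives $\deg E_1$ and $\deg N$ together.

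\item
The contents of Sections \ref{s-prelim} and \ref{s-disc} are known
(cf.\ \cite[Chapitre I]{Bea77}, \cite[Section 1]{Sar82},
\cite[Sections 2 and 3]{Tan23}, \cite[Lemma 4.2]{BD26}), and we prove them for
completeness. The idea of combining Riemann--Roch with a multiplication map is
borrowed from the theory of relative canonical algebras in genus at least two
\cite{Rei90}, \cite{CP06}, and our formula for $\deg E_m$ is a genus zero
analogue of \cite[Theorem 5.10]{Mum77}. Its case $m=1$, for smooth surfaces over
$\P^1$, appears in the proof of \cite[Proposition 4]{HH26}.
\end{enumerate}
\end{rem}

\section{Preliminaries}\label{s-prelim}

\subsection{Notation}

\begin{enumerate}
\item
All schemes are noetherian. Varieties, and in particular curves, are integral
but possibly singular.
\item
A \emph{conic} over a field $\kappa$ is a $\kappa$-scheme isomorphic to the zero
scheme in $\P^2_\kappa$ of a nonzero quadratic form. A \emph{conic bundle} is
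a flat proper morphism $f:X\to T$ all of whose fibres $X_t$ are conics over the
residue fields $\kappa(t)$. For integral $T$, it is \emph{generically smooth}
when its generic fibre is smooth.
\item
For a locally free sheaf $V$ on a projective curve, $\deg V:=\deg(\det V)$.
\end{enumerate}

\subsection{Standard facts}

We use the following four general results.

\begin{enumerate}
\item[(A)] \emph{Base change} \cite[Section 5]{Mum70}.
Let $f:X\to T$ be flat and proper, let $L$ be an invertible sheaf on $X$, and
fix $i$. Suppose that $H^j(X_t,L|_{X_t})=0$ for all $t\in T$ and all $j\neq i$.
Then $R^jf_*L=0$ for $j\neq i$, and $R^if_*L$ is locally free and commutes with
every base change.

\item[(B)] \emph{Duality} \cite[Sections 3.5, 3.6 and 5.1]{Con00}.
Let $f:X\to T$ be flat and proper with Gorenstein fibres of pure dimension one.
The dualising sheaf $\omega_{X/T}$ is invertible and commutes with base change,
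and $(R^1f_*\omega_{X/T})^\vee\simeq f_*\MO_X$. If $X$ and $T$ are smooth
varieties, then $\omega_{X/T}\simeq\MO_X(K_{X/T})$.

\item[(C)] \emph{Riemann--Roch on a curve} \cite[Tag 0AYQ]{Stacks}.
A locally free sheaf $V$ of rank $r$ on a projective curve $C$ satisfies
$\chi(C,V)=\deg V+r\chi(C,\MO_C)$.

\item[(D)] \emph{Intersection numbers} \cite[Chapter 1]{Bad01},
\cite[Example 18.3.6]{Ful98}.
Let $L$ be an invertible sheaf on a two-dimensional proper scheme $S$ over
a field. Then $m\mapsto\chi(S,L^{\otimes m})$ is a polynomial function on $\Z$
of degree at most two, and $L\cdot L\cdot S$ is twice its coefficient of $m^2$.
\end{enumerate}

\subsection{Equations of conic bundles}\label{ss-eq}

A conic $\Gamma=\{Q=0\}\subset\P^2_\kappa$ has
$\omega_\Gamma\simeq\MO_\Gamma(-1)$. From the exact sequence
\[
0\to\MO_{\P^2}(m-2)\xrightarrow{\ Q\ }\MO_{\P^2}(m)\to\MO_\Gamma(m)\to 0
\]
we read off the following.
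\begin{itemize}
\item For $m\geq 0$, we have $H^1(\Gamma,\MO_\Gamma(m))=0$, and
$H^0(\Gamma,\MO_\Gamma(m))$ is the degree $m$ part of $\kappa[x,y,z]/(Q)$,
of dimension $2m+1$.
\item $h^0(\Gamma,\MO_\Gamma(-1))=0$ and $h^1(\Gamma,\MO_\Gamma(-1))=1$.
\end{itemize}

\begin{lem}\label{l-images}
For a conic bundle $f:X\to T$ and $m\geq0$, set
$E_m:=f_*(\omega_{X/T}^{-m})$.
\begin{enumerate}
\item $E_m$ is locally free of rank $2m+1$, the higher direct images of
$\omega_{X/T}^{-m}$ vanish, and $E_0=\MO_T$.
\item $R^1f_*\omega_{X/T}\simeq\MO_T$, and $R^jf_*\omega_{X/T}=0$ for $j\neq1$.
\item Multiplication gives an exact sequence
\begin{equation}\label{e-N}
0\to N\to\Sym^2E_1\to E_2\to0
\end{equation}
with $N$ invertible. This sequence commutes with every base change.
\end{enumerate}
\end{lem}

\begin{proof}
By (A) and the list above, we get (1); note that $1$ generates every fibre of
$E_0$. Likewise $R^1f_*\omega_{X/T}$ is invertible and the other direct images
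of $\omega_{X/T}$ vanish. The dual of $R^1f_*\omega_{X/T}$ is $\MO_T$ by (B),
which gives (2). The map $\Sym^2E_1\to E_2$ commutes with base change by (A)
and (B), and it is surjective on each fibre. It is therefore a locally split
surjection from rank $6$ to rank $5$, which gives (3).
\end{proof}

The next lemma identifies the local equations of $X$ with the generators
of $N$.

\begin{lem}\label{l-eq}
Let $f:X\to T=\Spec A$ be a conic bundle.
\begin{enumerate}
\item If $x,y,z$ is a basis of $E_1$ and $Q$ generates $N\subset\Sym^2E_1$, then
$X\simeq\Proj A[x,y,z]/(Q)$ over $A$.
\item Conversely, suppose that $X=\Proj A[x,y,z]/(Q)$ for a quadratic form $Q$.
Locally on $T$ there is an isomorphism $\MO_X(1)\simeq\omega_{X/T}^{-1}$, under
which $x,y,z$ is a basis of $E_1$ and $Q$ generates $N$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sections $x,y,z$ embed each fibre as the conic $Q=0$. Thus they define
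a proper morphism $\iota:X\to Y:=\Proj A[x,y,z]/(Q)$ which is an isomorphism on
fibres, and hence finite. By Nakayama's lemma, $\MO_Y\to\iota_*\MO_X$ is
surjective. As $X$ is flat over $A$, the kernel $I$ satisfies
$I\otimes_A\kappa(t)=0$ for all $t$. Hence $I=0$.

(2) The form $Q$ is nonzero over each $\kappa(t)$, since $\dim X_t=1$.
So $L:=\MO_X(1)\otimes\omega_{X/T}$ is trivial on every fibre. By (A), $f_*L$ is
invertible and a local generator of it trivialises $L$. The assertions on
$x,y,z$ and $Q$ hold on each fibre, and so they hold by Nakayama's lemma.
\end{proof}

\section{Discriminant divisors}\label{s-disc}

The \emph{half-discriminant} of a quadratic form
$Q=ax^2+by^2+cz^2+\alpha yz+\beta zx+\gamma xy$ over a ring $A$ is the cubic
\[
\delta(Q):=4abc+\alpha\beta\gamma-a\alpha^2-b\beta^2-c\gamma^2.
\]

\begin{lem}\label{l-delta}
Let $V$ be a free $A$-module with basis $x,y,z$, and let $Q\in\Sym^2V$. Then
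$\delta(Q)\,(x\wedge y\wedge z)^{\otimes2}\in(\det V)^{\otimes2}$ does not
depend on the basis.
\end{lem}

\begin{proof}
The Hessian matrix
\[
G=\begin{pmatrix}2a&\gamma&\beta\\ \gamma&2b&\alpha\\ \beta&\alpha&2c\end{pmatrix}
\]
of $Q$ has determinant $2\delta(Q)$. A substitution
$(x,y,z)^{\mathsf t}=M(x',y',z')^{\mathsf t}$ turns $Q$ into a form $Q'$ with
Hessian matrix $M^{\mathsf t}GM$, so $2\delta(Q')=2(\det M)^2\delta(Q)$. When the
coefficients of $Q$ and the entries of $M$ are indeterminates over $\Z$, we may
cancel $2$. Specialising, we get $\delta(Q')=(\det M)^2\delta(Q)$ over every
ring. Finally, $x\wedge y\wedge z=(\det M)\,x'\wedge y'\wedge z'$.
\end{proof}

\begin{dfn}\label{d-disc}
For a conic bundle $f:X\to T$, set
\[
D_f:=(\det E_1)^{\otimes2}\otimes N^{\otimes-3}.
\]
A local basis $x,y,z$ of $E_1$ and a local generator $Q$ of $N$ give the local
section
\[
\delta(Q)\,(x\wedge y\wedge z)^{\otimes2}\otimes Q^{\otimes-3}
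\]
of $D_f$. It is independent of the basis by Lemma \ref{l-delta}, and of the
generator because $\delta$ is homogeneous of degree three. We obtain a global
section of $D_f$, whose zero scheme is the \emph{discriminant} $\Delta_f$.
\end{dfn}

By Lemma \ref{l-eq}, $X$ is locally on $T$ of the form $\Proj A[x,y,z]/(Q)$, and
in every such presentation $\Delta_f$ is cut out by $\delta(Q)$. Thus $\Delta_f$
is the subscheme of \cite[Definition 3.4]{Tan23}.

\begin{prop}\label{p-disc}
Let $f:X\to T$ be a conic bundle.
\begin{enumerate}
\item If $f'$ is the base change of $f$ by a morphism $j:T'\to T$, then
$D_{f'}\simeq j^*D_f$.
\item If $T$ is integral and $f$ is generically smooth, then $\Delta_f$ is an
effective Cartier divisor and $\MO_T(\Delta_f)\simeq D_f$.
\end{enumerate}
\end{prop}

\begin{proof}
Lemma \ref{l-images}(3) gives (1). For (2), we need the section defining
$\Delta_f$ to be nonzero at the generic point. So we check that $\delta(Q)\neq0$
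for a smooth conic over an algebraically closed field. By Lemma \ref{l-delta},
we may assume that the conic passes through $[0:0:1]$ with tangent line $y=0$.
Then $c=\beta=0$ and $\alpha\neq0$. Also $a\neq0$, as otherwise $y$ would
divide $Q$. Hence $\delta(Q)=-a\alpha^2\neq0$.
\end{proof}

\begin{rem}\label{r-bdl}
For integral $T$, the sheaf $D_f$ is the discriminant bundle $\Delta_f^{\bdl}$
of \cite[Definition 5.9]{Tan23}. Indeed, that definition writes $f$ as the base
change, by a morphism $j:T\to H$, of the universal conic $g$ over a
$\P^5$-bundle $H$ on $T$, and sets $\Delta_f^{\bdl}:=j^*\MO_H(\Delta_g)$.
Since $H$ is integral and $g$ is generically smooth, Proposition \ref{p-disc}
gives $\Delta_f^{\bdl}\simeq j^*D_g\simeq D_f$. Hence the theorem below contains
\cite[Theorem 5.15]{Tan23}. This comparison is not used in its proof.
\end{rem}

\section{The Mori--Mukai formula}\label{s-MM}

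\begin{thm}\label{t-main}
Let $T$ be a variety over an algebraically closed field and let $f:X\to T$ be
a conic bundle. Every projective curve $C\subset T$ satisfies
\begin{equation}\label{e-main}
D_f\cdot C=-\,\omega_{X/T}\cdot\omega_{X/T}\cdot f^{-1}(C).
\end{equation}
If $X$ and $T$ are smooth and projective, then $D_f\equiv-f_*(K_{X/T}^2)$.
If moreover $f$ is generically smooth, then $\Delta_f\equiv-f_*(K_{X/T}^2)$.
\end{thm}

\begin{proof}
When $X$ and $T$ are smooth and projective, the flatness of $f$ and the
projection formula give $f_*(K_{X/T}^2)\cdot C=K_{X/T}^2\cdot f^{-1}(C)$.
So the last two assertions follow from \eqref{e-main} and
Proposition \ref{p-disc}(2).

Both $D_f$ and $\omega_{X/T}$ commute with base change. To prove \eqref{e-main},
we may therefore assume that $T=C$. Set
$w:=\omega_{X/C}\cdot\omega_{X/C}\cdot X$.

\begin{step}\label{s-1}
$\deg E_m=\frac12m(m+1)\,w$ for all $m\geq0$.
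\end{step}

\begin{proof}[Proof of Step \ref{s-1}]
For $m\in\Z$, set
\[
d(m):=\chi(X,\omega_{X/C}^{-m})-(2m+1)\,\chi(C,\MO_C).
\]
By (D), this is a polynomial of degree at most two whose coefficient of $m^2$
is $w/2$. We evaluate it by the Leray spectral sequence. For $m\geq0$,
Lemma \ref{l-images}(1) and (C) give $d(m)=\deg E_m$, and in particular
$d(0)=0$. Lemma \ref{l-images}(2) gives $\chi(X,\omega_{X/C})=-\chi(C,\MO_C)$,
that is, $d(-1)=0$. Hence $d(m)=\frac{w}{2}\,m(m+1)$.
\end{proof}

\begin{step}\label{s-2}
$\deg D_f=-w$.
\end{step}

\begin{proof}[Proof of Step \ref{s-2}]
By Step \ref{s-1}, $\deg E_1=w$ and $\deg E_2=3w$. As $E_1$ has rank three,
$\det\Sym^2E_1\simeq(\det E_1)^{\otimes4}$. Thus \eqref{e-N} gives
$\deg N=4w-3w=w$, and
\[
\deg D_f=2\deg E_1-3\deg N=-w.\qedhere
\]
\end{proof}

Step \ref{s-2} is the required equality \eqref{e-main}.
\end{proof}

\end{document}
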